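\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{{\textrm{\rm tr}\:}}
\renewcommand{\Im}{{\textrm{\rm Im}\:}}

\begin{document}

\title[Extreme reflectionless operators]{Extreme reflectionless operators and Krein functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Remling proved that the Dirac operators that are reflectionless on a finite gap set form a compact convex set whose extreme points are the finite gap operators. We give a short proof, based on the additive and exponential representations of Herglotz functions on the upper half plane. It needs no covering map, no potential theory on multiply connected domains, and no period conditions. The same argument shows that each of these operators is the average of the finite gap operators with respect to a unique product measure.
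\end{abstract}
\maketitle

\section{Introduction}
This note gives a short proof of the main result of \cite{Remauto}. That result is about Dirac equations
\begin{equation}
\label{Dirac}
Jy'(x)+W(x)y(x)=-zy(x), \quad J=\begin{pmatrix} 0&-1\\ 1&0\end{pmatrix},
\end{equation}
on the real line, with a real, symmetric, locally integrable $2\times 2$ potential $W$. These are treated as special canonical systems
\begin{equation}
\label{can}
Jy'(x)=-zH(x)y(x),
\end{equation}
where $H(x)\ge 0$ is a real $2\times 2$ matrix with $\tr H(x)=1$.

For either equation and $z$ in the upper half plane $\C^+$, take a non-trivial solution $y=(y_1,y_2)^t$ that is square integrable near $\pm\infty$ (with weight $H$ in the second case), and put $m_{\pm}(z)=\pm y_1(0)/y_2(0)$. Each of these \textit{half line $m$ functions} is either a \textit{Herglotz function,} that is, a holomorphic map $\C^+\to\C^+$, or a constant from $\R_{\infty}=\R\cup\{\infty\}$. A canonical system counts as a Dirac operator if it shares both $m$ functions with an equation \eqref{Dirac}.

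Fix $N\ge 1$ and $a_1<b_1<\ldots<a_N<b_N$, and let
\[
E=\bigcup_{n=1}^N [a_n,b_n], \qquad U=\R_{\infty}\setminus E, \qquad \Omega=\C_{\infty}\setminus E .
\]
The components of $E$ are the \textit{gaps.} A system is \textit{reflectionless} on $U$ if the boundary values of its $m$ functions satisfy $m_+=-\overline{m_-}$ almost everywhere on $U$. Let $\mathcal D(U)$ be the set of Dirac operators with this property. Its subset
\[
\mathcal D_0(U)=\{H\in\mathcal D(U): \sigma(H)\subseteq\overline{U}\}
\]
consists of the \textit{finite gap operators.}

For $H\in\mathcal D(U)$, there is one holomorphic function $M$ on $\Omega$ that encodes both half lines:
\begin{equation}
\label{defM}
m_+(z)=M(z), \quad m_-(z)=-\overline{M(\overline z)} \qquad (z\in\C^+).
\end{equation}
Convex combinations of operators are defined by taking convex combinations of their $M$ functions. In \cite{Remauto}, one uses $F=M\circ\varphi$ instead, where $\varphi:\C^+\to\Omega$ is a universal covering map. Since $M\mapsto F$ is linear and injective, the convex structure is the same.

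\begin{Theorem}[{\cite[Theorem 1.2]{Remauto}}]
\label{T1.1}
The space $\mathcal D(U)$ is compact and convex, and its set of extreme points is $\mathcal D_0(U)$.
\end{Theorem}

The case $N=1$ is due to Remling and Zeng \cite{RemZ}. The proof in \cite{Remauto} for general $N$ studies the measures that are automorphic for the covering group, and then determines which of them satisfy the $N-1$ period conditions that make $F$ automorphic.

A second route leads through an older theorem from function theory. On a domain bounded by finitely many analytic curves, a normalized holomorphic function with positive real part is extreme precisely when its boundary measure consists of one atom on each curve. This goes back to Forelli \cite{For} and Heins \cite{Heins}; later accounts are in \cite{AHR,DM,Pick}. One can deduce Theorem \ref{T1.1} from it by mapping $\Omega$ conformally onto such a domain and following the boundary correspondence. The proof of the older theorem, as presented in \cite[Section 2]{Pick}, uses the Poisson representation on the domain and the signs of the normal derivatives of the harmonic measures. It, too, must then solve the period conditions with positive weights.

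In both approaches, the periods couple the gaps, so that a change of the measure on one gap has to be compensated on all the others. We avoid this by working with $h=m_++m_-$. This function is a \textit{product} of Cauchy transforms of probability measures, one for each gap, times a fixed function, and the measures are completely independent of each other. So if one of them is not a point mass, we can split it and leave the others alone. The opposite implication follows from the inequality between the arithmetic and geometric means.

The tools are standard. The description of reflectionless operators by the Krein function of $h$, together with a function that divides the measure of $h$ between the half lines, comes from \cite{Craig,RemAnn,PR}; see \cite{ForRem} for canonical systems. Matrix valued Krein functions were used in \cite{Remexp} to bound the potentials from $\mathcal D(U)$. We also use the Markov--Krein correspondence, and a sign change argument of a type familiar from the Markov moment problem \cite{KN}. Our contribution is the way in which these are combined in Section 3. Section 2 proves the required lemmas, and nothing from \cite{Remauto} or from the function theoretic papers above enters the proof of Theorem \ref{T1.1}.

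The factorization also describes the whole space. Let $S_n$ be the circle obtained from $[a_n,b_n]\times\{\pm 1\}$ by identifying the two copies of each endpoint. The finite gap operators are parametrized by $p\in S_1\times\ldots\times S_N$, and their $M$ functions $M_p$ are given explicitly in \eqref{Mp} below. Write $\mathcal M_1(S_n)$ for the probability measures on $S_n$, with the weak $*$ topology.

\begin{Theorem}
\label{T1.2}
The formula
\begin{equation}
\label{prod}
M(z)=\int M_p(z)\, d\omega_1(p_1)\ldots d\omega_N(p_N)
\end{equation}
defines a homeomorphism $\mathcal M_1(S_1)\times\ldots\times\mathcal M_1(S_N)\to\mathcal D(U)$. It maps the $N$-tuples of point masses onto $\mathcal D_0(U)$.
\end{Theorem}

A different homeomorphism between these spaces is constructed in \cite[Theorem 9.1]{Remauto}. The one given here is explicit and affine in each variable. Choquet's theorem would provide some representing measure on the torus; the additional information is that exactly one such measure is a product. We prove Theorem \ref{T1.2} in Section 4, where we also recover the description of the extreme points by automorphic measures from \cite[Theorem 8.1]{Remauto}.

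\section{Herglotz functions and Krein functions}
We quote three facts from spectral theory. Here and below, continuation through a real interval means holomorphic continuation from $\C^+$.

\begin{enumerate}
\item[(A)] The map $H\mapsto(m_+,m_-)$ is a homeomorphism from the canonical systems onto the pairs of Herglotz functions or constants from $\R_{\infty}$, with the topology of locally uniform convergence \cite[Theorem 5.1, Corollary 5.8]{Rembook}.
\item[(B)] If $H$ is reflectionless on $U$, then \eqref{defM} holds for a holomorphic map $M$ from $\Omega$ to the closure of $\C^+$ in $\C_{\infty}$. Such an $H$ is a Dirac operator if and only if $M(\infty)=i$ \cite[Lemmas 1.1, 1.2, Theorem 3.2]{RemZ}. (The last theorem is stated for one gap, which suffices because $H$ is reflectionless on $\R\setminus[a_1,b_N]$.)
\item[(C)] Suppose that $m_{\pm}$ are Herglotz functions, and let $h=m_++m_-$. An open interval is disjoint from $\sigma(H)$ if and only if $-1/h$ and $m_+m_-/h$ both continue through it with real values. These are the diagonal entries of the Weyl matrix, whose measure is the spectral measure of $H$ \cite[Section 3.7]{Rembook}.
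\end{enumerate}

Consider the set
\[
\mathcal K=\{M:\Omega\to\C^+ : M \textrm{ holomorphic},\ M(\infty)=i\}.
\]
It is convex, and it is compact by Montel's theorem. For every $M\in\mathcal K$, the functions \eqref{defM} are Herglotz functions with $m_+=-\overline{m_-}$ on $U$. So (A) and (B) give a continuous bijection $\mathcal K\to\mathcal D(U)$, which must be a homeomorphism. This proves the first assertion of Theorem \ref{T1.1}, and we identify $\mathcal D(U)$ with $\mathcal K$ from now on.

Recall that a Herglotz function $f$ has unique representations
\begin{align*}
f(z)&=A+Bz+\int_{\R}\left(\frac{1}{t-z}-\frac{t}{t^2+1}\right) d\rho_f(t)\\
&=C\exp\int_{\R}\left(\frac{1}{t-z}-\frac{t}{t^2+1}\right)\xi(t)\, dt,
\end{align*}
with $A\in\R$, $B\ge 0$, $C>0$, a positive measure $\rho_f$, and the \textit{Krein function} $\xi(t)=\pi^{-1}\arg f(t+i0)\in[0,1]$; see \cite{AD,KN}. We have $\rho_f(\{t\})=\lim_{y\to 0+}y|f(t+iy)|$. If $f$ continues through an interval, then $d\rho_f=\pi^{-1}\,\Im f\, dt$ there, and if $f$ is moreover real on the interval, then it is strictly increasing there.

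For $M\in\mathcal K$, the sum $h=m_++m_-$ extends to $\Omega$ as $h(z)=M(z)-\overline{M(\overline z)}$. It belongs to the convex set
\[
\mathcal N=\{h\in 2\mathcal K : h(\overline z)=-\overline{h(z)}\}.
\]
Note that $h/i>0$ on $U$ for all $h\in\mathcal N$. We write $\rho$ for the restriction of $\rho_h$ to $E$. For a Borel function $s:E\to[-1,1]$, let
\begin{equation}
\label{Mhs}
M_{h,s}(z)=\frac12\, h(z)+\frac12\int_E\frac{s(t)\, d\rho(t)}{t-z}.
\end{equation}
This is affine in $s$ for fixed $h$, and affine in $h$ for fixed $s$.

\begin{Lemma}
\label{L2.1}
(a) $\mathcal N$ consists of the functions
\begin{equation}
\label{hxi}
h(z)=2i\exp\int_E\frac{\xi(t)-1/2}{t-z}\, dt, \qquad \xi:E\to[0,1] \textrm{ measurable},
\end{equation}
and $\xi$ is the restriction to $E$ of the Krein function of $h$.

(b) $\mathcal K$ consists of the functions $M_{h,s}$ with $h\in\mathcal N$, $|s|\le 1$. The $m$ functions of $M_{h,s}$ are $m_{\pm}=M_{h,\pm s}$. In particular, $h=m_++m_-$ and the signed measure $s\, d\rho$ are determined by $M_{h,s}$, and they depend affinely on it.
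\end{Lemma}
\begin{proof}
(a) The Krein function of an $h\in\mathcal N$ equals $1/2$ on $U$, and that of the constant $2i$ equals $1/2$ everywhere. Dividing the two exponential representations gives \eqref{hxi} up to a constant factor, and this factor is $1$ because $h(\infty)=2i$. Conversely, the exponent in \eqref{hxi} is holomorphic on $\Omega$, real on $U$, and zero at $\infty$, and its imaginary part lies in $(-\pi/2,\pi/2)$. So \eqref{hxi} defines an element of $\mathcal N$. Its Krein function on $E$ is $\xi$, by uniqueness.

(b) For $h\in\mathcal N$, we have
\[
\Im h(z)>\int_E\left|\Im\frac{1}{t-z}\right| d\rho(t)\qquad (z\in\Omega).
\]
This holds on $\C^+$ because $\rho_h(U\cap\R)>0$, on the lower half plane by symmetry, and trivially on $U$. Hence $M_{h,s}\in\mathcal K$, and \eqref{defM} gives $m_{\pm}=M_{h,\pm s}$.

Conversely, let $M\in\mathcal K$ and $h=m_++m_-$. The measures of $m_{\pm}$ agree on $U\cap\R$, and they add up to $\rho$ on $E$. So their difference is $s\, d\rho$, with $|s|\le 1$. Since $m_+-m_-$ vanishes at $\infty$, it follows that $m_+-m_-=\int_E s(t)\, d\rho(t)/(t-z)$. Thus $M=M_{h,s}$.
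\end{proof}

The next lemma is the usual description of the finite gap operators; compare \cite[Section 2]{ForRem}.

\begin{Lemma}
\label{L2.2}
We have $M_{h,s}\in\mathcal D_0(U)$ if and only if the following two conditions hold:

(i) on each gap, $\xi=\chi_{(\mu_n,b_n)}$ almost everywhere, for some $\mu_n\in[a_n,b_n]$;

(ii) $|s|=1$ almost everywhere with respect to $\rho$.
\end{Lemma}
\begin{proof}
If there is no spectrum in $(a_n,b_n)$, then $-1/h$ is real and strictly increasing there, by (C). So $h$ is positive to the left of some $\mu_n\in[a_n,b_n]$ and negative to its right, which is (i).

We may therefore assume (i) in both directions. Then \eqref{hxi} evaluates to
\begin{equation}
\label{hmu}
h(z)=h_{\mu}(z)=g(z)\prod_{n=1}^N\frac{1}{\mu_n-z}, \qquad g(z)=2i\prod_{n=1}^N\sqrt{(a_n-z)(b_n-z)},
\end{equation}
where the $n$th root is holomorphic off $[a_n,b_n]$ and behaves like $-z$ at $\infty$. The function $g$ continues through each open gap with non-zero real values. Hence $-1/h$ continues through the open gaps with real values, and
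\[
\rho=\sum_{n=1}^N w_n\delta_{\mu_n}, \qquad w_n=|g(\mu_n)|\prod_{j\not= n}\frac{1}{|\mu_j-\mu_n|}.
\]
Here $w_n=0$ exactly when $\mu_n$ is an endpoint. By \eqref{Mhs}, $m_{\pm}$ are real and meromorphic on $(a_n,b_n)$. Their only possible pole there is $\mu_n$, with principal parts $\frac12(1\pm s(\mu_n))w_n/(\mu_n-z)$. The same is then true of $m_+m_-/h$, with principal part $\frac14(1-s(\mu_n)^2)w_n/(\mu_n-z)$. By (C), the open gaps are free of spectrum if and only if all these last expressions vanish, and this is (ii).
\end{proof}

Finally, we recall the Markov--Krein correspondence \cite[Theorem A.6]{KN}.

\begin{Lemma}
\label{L2.3}
The identity
\begin{equation}
\label{MK}
\frac{1}{b-z}\exp\int_a^b\frac{\xi(t)\, dt}{t-z}=\int_{[a,b]}\frac{d\lambda(t)}{t-z}
\end{equation}
sets up a bijection between the measurable functions $\xi:[a,b]\to[0,1]$, modulo null sets, and the probability measures $\lambda$ on $[a,b]$. The point mass $\delta_{\mu}$ corresponds to $\chi_{(\mu,b)}$.
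\end{Lemma}
\begin{proof}
Consider the Herglotz functions $k$ that continue through $\R\setminus[a,b]$, are positive on $(-\infty,a)$ and negative on $(b,\infty)$, and satisfy $k(z)\sim -1/z$ at $\infty$. By the additive representation, these are exactly the functions on the right-hand side of \eqref{MK}. By the exponential representation, they are exactly the functions on the left-hand side, whose Krein function is $0$ on $(-\infty,a)$, $\xi$ on $[a,b]$, and $1$ on $(b,\infty)$. For $\xi=\chi_{(\mu,b)}$, the left-hand side equals $1/(\mu-z)$.
\end{proof}

Denote the right-hand side of \eqref{MK} by $k_{\lambda}(z)$. If we apply the lemma to each gap in \eqref{hxi}, we find that
\begin{equation}
\label{fac}
h=g\, k_{\lambda_1}\cdots k_{\lambda_N}
\end{equation}
defines a \textit{bijection} from the $N$-tuples of probability measures $\lambda_n$ on $[a_n,b_n]$ onto $\mathcal N$. Condition (i) says that all $\lambda_n$ are point masses.

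\section{Proof of Theorem \ref{T1.1}}
It remains to show that $M=M_{h,s}$ is an extreme point of $\mathcal K$ if and only if conditions (i), (ii) of Lemma \ref{L2.2} hold.

Suppose that $M$ is extreme. It is the midpoint of the two functions $M_{h,\, s\pm(1-|s|)}\in\mathcal K$. These must coincide, and this gives (ii).

Next, suppose that one of the measures in \eqref{fac} is written as a midpoint $\lambda_n=\frac12(\lambda'+\lambda'')$ of probability measures. Replacing $\lambda_n$ by $\lambda'$ and by $\lambda''$ produces $h',h''\in\mathcal N$ with $h=\frac12(h'+h'')$. Then
\[
M=\tfrac12\left(M_{h',s}+M_{h'',s}\right),
\]
with the same Borel function $s$ in both terms. Since $M$ is extreme, we obtain $h'=h''$ and thus $\lambda'=\lambda''$. So each $\lambda_n$ is an extreme probability measure, that is, a point mass. This is (i).

Conversely, assume (i) and (ii), and let $M=\frac12(M_{h',s'}+M_{h'',s''})$. Then $h=\frac12(h'+h'')$. Let $\xi',\xi''$ be the Krein functions of $h',h''$, and put $\eta=\xi-\frac12(\xi'+\xi'')$. On $U$, the functions $h'/i$ and $h''/i$ are positive, so their arithmetic mean $h/i$ is at least their geometric mean. By \eqref{hxi}, this says that
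\begin{equation}
\label{AGM}
\int_E\frac{\eta(t)}{t-x}\, dt\ge 0 \qquad (x\in\R\setminus E).
\end{equation}
Choose points $x_0<x_1<\ldots<x_N$, one in each component of $\R\setminus E$, and let
\[
q(t)=\frac{(t-\mu_1)\cdots(t-\mu_N)}{(t-x_0)\cdots(t-x_N)}=\sum_{j=0}^N\frac{c_j}{t-x_j}.
\]
The zeros and poles interlace, so all $c_j$ are positive. Therefore $\int_E q\eta\, dt\ge 0$, by \eqref{AGM}.

On the other hand, $q$ is strictly decreasing on each gap, so $q>0$ on $(a_n,\mu_n)$ and $q<0$ on $(\mu_n,b_n)$. By (i), we have $\eta\le 0$ on the first interval and $\eta\ge 0$ on the second. Thus $q\eta\le 0$ on $E$, and we conclude that $\eta=0$ almost everywhere.

Since $\xi$ takes only the values $0$ and $1$, this forces $\xi'=\xi''=\xi$, and hence $h'=h''=h$. Now Lemma \ref{L2.1}(b) gives $s=\frac12(s'+s'')$ almost everywhere with respect to $\rho$, and (ii) forces $s'=s''=s$. So $M$ is extreme. \qed

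\section{Product measures on the torus}
Write the points of $S_n$ as $p_n=(\mu_n,\sigma_n)$. By Lemma \ref{L2.2} and its proof, $\mathcal D_0(U)$ consists of the functions
\begin{equation}
\label{Mp}
M_p(z)=\frac12\, h_{\mu}(z)+\frac12\sum_{n=1}^N\frac{\sigma_nw_n}{\mu_n-z}.
\end{equation}
The weight $w_n$ is continuous in $\mu$ and vanishes when $\mu_n$ is an endpoint. So $p\mapsto M_p$ is well defined and continuous on $S_1\times\ldots\times S_N$.

\begin{proof}[Proof of Theorem \ref{T1.2}]
Let $\lambda_n$ be the image of $\omega_n$ under $p_n\mapsto\mu_n$. On the two copies of the open gap, $\omega_n$ is given by $\frac12(1\pm\tau_n)\, d\lambda_n$, for a function $\tau_n:(a_n,b_n)\to[-1,1]$. This identifies $\mathcal M_1(S_n)$ with the set of all pairs $(\lambda_n,\tau_n)$, where $\tau_n$ is taken modulo $\lambda_n$ null sets.

The average \eqref{prod} lies in $\mathcal K$, so it has the form $M_{h,s}$. By Fubini's theorem and the uniqueness of Herglotz representations, $h$, $\rho$, and $s\, d\rho$ are the averages of the corresponding objects for $M_p$. Thus \eqref{hmu} gives $h=g\, k_{\lambda_1}\cdots k_{\lambda_N}$, and on the $n$th gap we have
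\[
d\rho=v_n\, d\lambda_n, \quad s\, d\rho=\tau_nv_n\, d\lambda_n, \quad v_n(t)=|g(t)|\prod_{j\not= n}\int\frac{d\lambda_j(u)}{|u-t|}.
\]
By \eqref{fac}, the tuples $(\lambda_n)$ correspond bijectively to the $h\in\mathcal N$. The function $v_n$ is positive on $(a_n,b_n)$ and zero at the endpoints. So, for fixed $(\lambda_n)$, the tuples $(\tau_n)$ correspond bijectively to the functions $s$, modulo $\rho$ null sets. By Lemma \ref{L2.1}(b), our map is a bijection onto $\mathcal K$.

It is continuous because the product measure depends continuously on its factors and $p\mapsto M_p$ is continuous. Since its domain is compact, it is a homeomorphism. The statement about point masses is clear.
\end{proof}

To compare with \cite[Theorem 8.1]{Remauto}, normalize the covering map as in that paper, so that $\varphi(i)=\infty$, and write
\[
F(\zeta)=M(\varphi(\zeta))=\int_{\R_{\infty}}\frac{1+t\zeta}{t-\zeta}\, d\nu(t).
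\]
We need the standard description of the boundary behavior of $\varphi$; see \cite[Theorem 9.6.4]{Simon}, and \cite[Section 2]{Remauto} for the half plane version. The covering group has a fundamental set $I_1\cup\ldots\cup I_N\subseteq\R_{\infty}$ for the complement of its limit set, with the following properties. The map $\varphi$ continues through a neighborhood of $I_n$, with values in $[a_n,b_n]$ on the real axis. It identifies $I_n$ with $S_n$, by sending $x$ to $\varphi(x)$ together with the side from which this value is approached. Its only critical points on $I_n$ are the preimages of $a_n$ and $b_n$, and they are simple.

\begin{Corollary}
\label{C4.1}
Under this identification, $\omega_n$ and the restriction of $\nu$ to $I_n$ have the same null sets. In particular, $M$ is an extreme point if and only if each of these restrictions is a positive multiple of a point mass.
\end{Corollary}
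\begin{proof}
Near $I_n$, the function $(g\circ\varphi)^2$ is holomorphic, is non-negative on the real axis, and has only double zeros. So $g\circ\varphi$ is real and holomorphic there, and $M_p\circ\varphi$ is real and meromorphic, by \eqref{hmu} and \eqref{Mp}.

The only pole of $M_p\circ\varphi$ on $I_n$ is $p_n$. Indeed, a pole must lie over $\mu_n$. If $\mu_n$ is an interior point, then $m_{\sigma_n}$ has a pole at $\mu_n$ and $m_{-\sigma_n}$ does not. If it is an endpoint, then it has a single preimage in $I_n$, and $M_p$ is unbounded near $\mu_n$.

Hence the measure of $M_p\circ\varphi$ equals $u_n(p)\delta_{p_n}$ on $I_n$, with $u_n(p)>0$. By \eqref{prod},
\[
\nu(B)=\int u_n(p)\chi_B(p_n)\, d\omega_1(p_1)\ldots d\omega_N(p_N)
\]
for Borel sets $B\subseteq I_n$, and this vanishes exactly when $\omega_n(B)=0$. The second claim now follows from Theorems \ref{T1.1} and \ref{T1.2}.
\end{proof}

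\end{document}
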